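# Sharp limits of predictability in a turbulent cascade with an uncertain subgrid law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth of forecast errors caused by unresolved scales is determined, up to constant factors, for the Sabra shell model with its standard parameters. With $N$ resolved shells, the smallest error that a forecast can guarantee for Kolmogorov cascades is of order $\min(k_N^{1/3}t,\,t^{1/2})$. Every dissipative closure attains this order. We deduce the law $\lambda(\delta)\asymp\delta^{-2}$ for the Finite Size Lyapunov Exponent of an ensemble of cascades, and we find the error in each shell ahead of the error front. The lower bounds come from a controllability theorem: at any resolution, a weak modulation of the eddy viscosity on the last two shells joins any two real states near the Kolmogorov state in a fixed time.

## I. INTRODUCTION

A forecast can fail because the present state is imperfectly known, or because the equations are. These are the predictability problems of the first and of the second kind. In turbulence the second is unavoidable, since a model keeps only the large scales and replaces the others by a closure.

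For finite errors a convenient indicator is the Finite Size Lyapunov Exponent, or FSLE (Aurell et al. 1996). If $T(\delta)$ is the first time at which the error reaches $\delta$, and $r>1$, then
$$
\lambda(\delta)=\frac{\ln r}{\langle T(r\delta)-T(\delta)\rangle}. \tag{1}
$$
Kolmogorov scaling suggests $\lambda(\delta)\sim\delta^{-2}$, or $\delta(t)\sim t^{1/2}$. This is the inverse cascade of errors of Lorenz (1969).

Boffetta et al. (1999) measured the exponent $\lambda_{TM}$ between a true trajectory of the Sabra shell model and a model trajectory with eddy viscosity. They found numerically that at large $\delta$ it does not depend on the resolution and agrees with the exponent $\lambda_{TT}$ of the true system. The inverse cascade of errors has since been studied with thermal noise, stochastic closures and renormalization methods (Bandak et al. 2024; Mailybaev 2025; Freitas et al. 2026; Valadão et al. 2026). In these works it rests on scaling arguments and simulations, which cannot exclude that some better closure would extend the forecast.

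The rigorous results known to us address other questions. The inviscid Sabra model has global weak solutions (Constantin et al. 2007), and blowup has been proved for specific parameters (Kim 2026). Nonuniqueness is known for a dyadic model (Filonov and Khodunov 2021) and for a multiscale cat map (Mailybaev and Raibekas 2023). For the Euler equations it is known below the Onsager exponent (Isett 2018), and recently for unforced planar flows with unbounded vorticity (Choi 2026; Coiculescu 2026; Hou et al. 2026). These results do not give the optimal forecast error in a Kolmogorov cascade.

Our aim is to determine that error for the model and the type of closure used by Boffetta et al. The upper bound holds for all dissipative closures. The matching lower bound holds for all forecasts, including those with memory, and is the main new result.

Two earlier ideas enter the proof. First, the steady Kolmogorov states carry a free modulation of period three (Biferale et al. 1995), through which the dissipation range can affect the inertial range (Schörghofer et al. 1995; Mailybaev 2016). Second, one can prescribe a few variables as functions of time and compute the others by differentiation. This goes back to Tychonoff (1935) and is called flatness in control theory (Fliess et al. 1995; Laroche et al. 2000). We prove a nonlinear stability estimate for this procedure, uniform over all shells, and then let the prescribed variables travel from infinite wavenumber to the largest scale.

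Section II defines the model and proves the upper bound. Section III shows how the closure can steer the cascade. Section IV derives the sharp predictability laws, and Section V discusses their scope. Appendix A proves the stability estimate and Appendix B treats the error shell by shell.

## II. EFFECTS OF AN ARBITRARY DISSIPATIVE CLOSURE

Set $k_n=2^n$, $q=2^{2/3}$ and $\tau_n=k_n^{-2/3}=q^{-n}$. The Sabra model (L'vov et al. 1998) is
$$
\dot u_n=i\left(k_{n+1}u_{n+1}^*u_{n+2}-\tfrac12k_nu_{n-1}^*u_{n+1}+\tfrac12k_{n-1}u_{n-2}u_{n-1}\right)-\nu k_n^2u_n+f_n \tag{2}
$$
for $n\ge1$, with $u_{-1}=u_0=0$ and $f_n=0$ for $n>2$. The energy flux through shell $n$ is
$$
\Pi_n=k_{n+1}\,{\rm Im}(u_n^*u_{n+1}^*u_{n+2})+\tfrac12k_n\,{\rm Im}(u_{n-1}^*u_n^*u_{n+1}).
$$
The eddy-viscosity model with $M$ shells (Benzi et al. 1999) has $\nu=0$, $u_n=0$ for $n>M$, and the additional terms
$$
-\kappa_nk_n|u_n|u_n,\qquad n=M-1,\,M. \tag{3}
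$$
Boffetta et al. take both coefficients equal to a constant $\kappa$.

Fix a number $N\ge2$ of resolved shells and write $E_m=\sum_{n>m}|u_n|^2$. A *realization* is a sequence of continuous functions $u_n(t)$ that satisfies (2) for $n\le N$, together with
$$
E_N(t)\le E_N(0)+2\int_0^t\Pi_N\,ds. \tag{4}
$$
Thus the unresolved scales may behave in any way that creates no energy. The viscous solution is a realization. So is any solution of the model (3) with $M\ge N+2$ and $\kappa_n(t)\ge0$, even if the coefficients are random or depend on the past.

The error between two trajectories $u$ and $v$ is
$$
\delta_N(t)=\Big(\sum_{n\le N}|u_n(t)-v_n(t)|^2\Big)^{1/2}.
$$

**Theorem 1.** *Let $u,v$ be realizations with the same forcing, $|f_n|\le U^2$, and with viscosities in $[0,Uk_N^{-4/3}]$. Suppose that $\delta_N(0)=0$ and that $|u_n(0)|,|v_n(0)|\le Uk_n^{-1/3}$ for all $n$. Then, for $t\le\tau_2/(200U)$,*
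$$
\delta_N(t)\le C\min\big(U^2k_N^{1/3}t,\ (U^3t)^{1/2}\big), \tag{5}
$$
*where $C$ is an absolute constant.*

Only the initial state is assumed to obey a Kolmogorov bound. The later motion may be chaotic and intermittent.

*Proof.* Rescaling velocity and time, take $U=1$. Let $m$ be the largest integer in $[2,N]$ with $t\le\tau_m/200$. The energy balances of shells $m+1,\dots,N$ show that (4) also holds with $m$ in place of $N$. Moreover $E_m(0)\le\tau_m/(q-1)\le2\tau_m$.

Let $H(s)=\max_{n\le m+2}k_n^{1/3}|u_n(s)|$. As long as $H\le4$ and $s\le t$, we have $|\Pi_m|\le96$ and
$$
|u_n(s)-u_n(0)|\le37k_n^{1/3}s\quad(n\le m),\qquad E_m(s)\le2\tau_m+192s\le3\tau_m. \tag{6}
$$
These bounds give $H\le q\sqrt3<4$. By continuity they hold on all of $[0,t]$, and likewise for $v$.

Shells $n\le m$ therefore contribute at most $Ct^2/\tau_m$ to $\delta_N^2$. If $m=N$, this proves (5). If $m<N$, the other shells contribute at most $12\tau_m$. In that case $\tau_m$ is comparable to $t$, so $\delta_N^2\le Ct$. Since also $t>\tau_N/200$, (5) follows. ∎

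## III. STEERING THE CASCADE WITH THE EDDY VISCOSITY

Fix a positive sequence $g_n$ of period three with $g_1g_2g_3=1$, and put $a_n=g_nk_n^{-1/3}$. Take $\nu=0$, $f_1=-i/a_1$ and $f_2=-i/(2a_2)$. From now on, constants may depend on $g$. They never depend on a shell index or on the resolution.

The substitution $u_n=-ia_ny_n$, with $y_n$ real, turns (2) into
$$
\dot y_n=\sigma_nF_n(y),\qquad \sigma_n=\frac1{g_n^2\tau_n}, \tag{7}
$$
where
$$
F_1=1-y_2y_3,\qquad F_2=\tfrac12+\tfrac12y_1y_3-y_3y_4,
$$
$$
F_n=-y_{n+1}y_{n+2}+\tfrac12y_{n-1}y_{n+1}+\tfrac12y_{n-2}y_{n-1}\qquad(n\ge3).
$$
The steady solution $y\equiv1$ is the Kolmogorov state.

For $0<\gamma\le1/10$, let $\mathcal K_\gamma$ be the set of solutions of (7) with $|y_n(t)-1|\le\gamma$ for all $n$ and all $t\ge0$. We call them *Kolmogorov cascades*. They satisfy $|u_n|\asymp k_n^{-1/3}$ at all times, and their fluxes are positive and bounded away from zero. They are realizations, as one sees by letting $M\to\infty$ in the energy balance of shells $N+1,\dots,M$.

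For every $M\ge4$, the first $M$ shells of a cascade solve the eddy-viscosity model *exactly*, with the positive coefficients
$$
\kappa_{M-1}(t)=\frac{y_My_{M+1}}{g_{M-1}^3\,y_{M-1}^2},\qquad
\kappa_M(t)=\frac{y_{M+1}\,(y_{M+2}-\frac12y_{M-1})}{g_M^3\,y_M^2}. \tag{8}
$$
Indeed, with this choice the terms (3) equal the terms removed by the truncation. The coefficients are within a relative distance $O(\gamma)$ of the constants $g_{M-1}^{-3}$ and $g_M^{-3}/2$. To make both constants equal to a given $\kappa$, choose $g_{M-1}=\kappa^{-1/3}$ and $g_M=(2\kappa)^{-1/3}$.

The cascades thus describe a system with arbitrarily many shells whose dissipation law is known to accuracy $O(\gamma)$. Any such uncertainty reaches the largest scales in finite time.

**Theorem 2.** *There is $h_0>0$ such that for each $h\in(0,h_0]$ there are constants $K,\eta_0>0$, locally uniform in $h$, with the following property. Put $t_p=h\tau_p$ and $J_p=[t_p,t_{p-1}]$. Let $\eta\le\eta_0$, and let $y^0,b$ be real sequences with $|y_n^0-1|,|b_n-1|\le\eta$ for all $n$.*

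*(i) There is a solution of (7) with $y(0)=y^0$ and $\sup_{n,t}|y_n(t)-1|\le K\eta$ such that $y_p=b_p$ on $J_p$ for every $p\ge2$. For $t\ge t_1$ it is steady, with $y_1=b_1$ and $y_2=b_2$.*

*(ii) There is a solution on $[0,2t_1]$, obeying the same bound, with $y(0)=y^0$ and $y(2t_1)=b$.*

The $n$th equation in (7) can be solved for $y_{n+2}$, at the cost of one time derivative. We control this loss with the following norms. For a smooth function $\phi$ on a compact time interval, set
$$
\|\phi\|_s=\sum_{l\ge0}(\Lambda\tau_s)^l\,q^{-l(l-1)}\sup|\phi^{(l)}|,\qquad\Lambda=100\max_ng_n^2. \tag{9}
$$
Appendix A shows that these norms are submultiplicative and proves the following estimate.

**Lemma.** *There are $\alpha_0,K_0>0$ such that the following holds for all $p\ge1$ and $\alpha\le\alpha_0$. Let $y_1,\dots,y_{p+1}$ be smooth real functions that satisfy the first $p-1$ equations of (7), with*
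$$
\sup|y_n-1|\le\alpha\quad(n<p),\qquad \|y_n-1\|_n\le\alpha\quad(n=p,\,p+1).
$$
*Then the remaining equations determine positive functions $y_{p+2},y_{p+3},\dots$, and*
$$
\|y_n-1\|_n\le K_0\alpha\qquad\text{for all }n\ge\max(1,p-2).
$$

*Proof of Theorem 2.* We hold two neighbouring shells at constant values. During $J_p$ we pass from the pair $(p,p+1)$ to the pair $(p-1,p)$.

If the variables in $F_n$ lie within $2\eta\le1$ of $1$, then $|F_n|\le12\eta$. Hence $|\sigma_nF_n|\le C_1\eta/\tau_n$ for a constant $C_1$. Take $h_0=1/(2C_1)$.

Choose a nondecreasing function $\chi$ that equals $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$, with $\sup|\chi^{(l)}|\le R^l(l!)^2$ for some $R$. This is a standard Gevrey cutoff. Let $\chi_p(t)=\chi\big((t-t_p)/|J_p|\big)$. Since $|J_p|=h\tau_{p-1}(1-1/q)$,
$$
\|\chi_p\|_{p-1}\le\sum_{l\ge0}\Big(\frac{\Lambda R}{h(1-1/q)}\Big)^l(l!)^2q^{-l(l-1)}=:K_1<\infty .
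$$

*One step.* Let $p\ge2$. Suppose that the values $y_n(t_p)$, $n<p$, are given and satisfy, at $t=t_p$,
$$
|y_n(t)-y_n^0|\le C_1\eta\,t/\tau_n. \tag{10}
$$
Starting from these values, let $Y_1,\dots,Y_{p-1}$ solve the first $p-1$ equations with $Y_p=b_p$ and $Y_{p+1}=b_{p+1}$. For $n<p$ and $t\in J_p$, the right side of (10) is at most $\eta/2$. By a continuity argument, $Y$ exists on $J_p$, stays within $2\eta$ of $1$, and satisfies (10) there.

On $J_p$ prescribe
$$
y_{p-1}=(1-\chi_p)Y_{p-1}+\chi_pb_{p-1},\qquad y_p=b_p. \tag{11}
$$
Both functions lie within $2\eta$ of $1$. With them as inputs, solve the first $p-2$ equations from the given values at $t_p$. The same continuity argument gives (10) on $J_p$ for $n\le p-2$. This is the hypothesis needed for the next step.

The Lemma, applied to $Y$, gives $\|Y_{p-1}-1\|_{p-1}\le2K_0\eta$. Therefore
$$
\|y_{p-1}-1\|_{p-1}\le\big(2K_0(1+K_1)+K_1\big)\eta.
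$$
For small $\eta_0$ we can apply the Lemma again, with $p-1$ in place of $p$. It supplies all higher shells on $J_p$, with $|y_n-1|\le K\eta$. The constant $K$ does not grow from step to step, because only (10) is passed on.

*Matching the steps.* On the first third of $J_p$ we have $\chi_p=0$. Uniqueness for ordinary differential equations gives $y_n=Y_n$ for $n\le p$, and equation $p-1$ then forces $y_{p+1}=b_{p+1}$. On the last third of $J_{p+1}$, (11) also gives $y_p=b_p$ and $y_{p+1}=b_{p+1}$.

So near $t_p$ the lower shells solve the same differential system on both sides, and the first $p+1$ shells are smooth across $t_p$. All other shells are computed from them by the same formulas, and are smooth too. After $t_1$ we hold $y_1=b_1$ and $y_2=b_2$, which by the Lemma gives a steady state.

*Starting from infinite wavenumber.* Begin the construction at $p=P$, with $y_n(t_P)=y_n^0$ for $n<P$. Extend it as a constant to $[0,t_P]$. These approximations satisfy $|y_n-1|\le K\eta$ and $|\dot y_n|\le C/\tau_n$, uniformly in $P$.

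By the Arzelà–Ascoli theorem and a diagonal argument, a subsequence converges locally uniformly in every shell as $P\to\infty$. Each equation involves finitely many shells, so the limit solves (7). It has all the properties in (i).

For (ii), use (i) with all $b_n=1$ to go from $y^0$ to $y\equiv1$ in time $t_1$. The construction and the Lemma remain valid when every $\sigma_n$ is replaced by $-\sigma_n$. We can therefore also go from $b$ to $y\equiv1$ backward in time. Joining the two pieces proves (ii). ∎

The total change need not be small. For the same forcing, the periodic sequence $y=(z,z,1/z,z,z,1/z,\dots)$ is a steady state with flux $3z/2$, for every $z>0$. After rescaling velocity and time, it is a Kolmogorov state with another $g$.

By (ii), each of these states can be joined, in both directions, to those with nearby $z$. By connectedness any two can be joined. Positive eddy viscosities can thus move the dissipation rate to *any* positive value, in a time independent of the resolution.

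## IV. OPTIMAL PREDICTION OF THE LARGE SCALES

Fix $\gamma$, and choose $U\ge1$ so that the forcing and all cascades in $\mathcal K_\gamma$ satisfy the bounds of Theorem 1. Constants may now also depend on $\gamma$ and $U$.

A *forecast* is any rule that assigns a continuous path $v_1(t),\dots,v_N(t)$ to the resolved initial values. It need not come from a differential equation. A *dissipative forecast* is an inviscid realization that starts from those values and satisfies $|v_n(0)|\le Uk_n^{-1/3}$ for all $n$.

**Theorem 3.** *There are constants $c,C>0$, independent of $N$, with the following properties.*

*(a) For $0<t\le c$,*
$$
\inf_{\rm forecasts}\ \sup_{u\in\mathcal K_\gamma}\delta_N(t)\ \asymp\ \min\big(k_N^{1/3}t,\ t^{1/2}\big). \tag{12}
$$

*(b) Let $\tau_N\le t\le c\tau_n$ and $j=\lfloor\frac34\log_2(\tau_n/t)\rfloor$. Then*
$$
C^{-j-1}\,\frac{2^{-2j^2/3}}{j!}\ \le\ \inf_{\rm forecasts}\ \sup_{u\in\mathcal K_\gamma}k_n^{1/3}|u_n(t)-v_n(t)|\ \le\ C^{j+1}\,\frac{2^{-2j^2/3}}{j!}. \tag{13}
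$$
*Every dissipative forecast attains the upper bounds in (a) and (b).*

*(c) From each $y^0$ with $\sup_n|y_n^0-1|\le c$ there starts a random cascade in $\mathcal K_\gamma$, the same for all $N$, with the following property. Stop the experiment at a fixed time $t_1$, so that $T(\delta)\le t_1$, and let $k_N^{-1/3}\le\delta\le c$. Then*
$$
\langle T(\delta)\rangle\le C\delta^2\ \text{ for every forecast},\qquad
T(\delta)\ge c\,\delta^2\ \text{ for every dissipative forecast}. \tag{14}
$$
*Here a forecast may know all of $y^0$ and may use independent random numbers.*

*Proof of (a).* The upper bound is Theorem 1. For the lower bound it suffices to find two cascades with the same resolved initial values and the required separation. Any forecast misses one of them by at least half of it. Whenever we use Theorem 2, we fix $\eta$ so small that $K\eta\le\gamma$.

For short times take $h=h_0$ and two initial states equal to $1$, except that $y^0_{N+2}=1\pm\eta$. Every cascade satisfies $|y_n(t)-y_n(0)|\le Ct/\tau_n$. Hence the difference $w$ of the two solutions obeys
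$$
\dot w_N=\sigma_N\big(-2\eta+O(t/\tau_N)\big).
$$
So there is $h_1\in(0,h_0]$ such that $a_N|w_N(t)|\ge ck_N^{1/3}t$ for $t\le h_1\tau_N$.

For later times use Theorem 2 with $h=h_1$ and a correspondingly smaller $\eta$. Take a common initial state and the two choices $b\equiv1\pm\eta$. Each $t\in[h_1\tau_N,h_1\tau_1]$ belongs to some $J_p$ with $2\le p\le N$. At that time the velocities in shell $p$ differ by $2\eta a_p$, and $a_p^2\asymp\tau_p\asymp t$. This proves (12).

Part (b) is proved in Appendix B.

*Proof of (c).* In Theorem 2 take $h=h_0$ and $b_p=1\pm\eta$, with independent fair signs. Each approximation depends on finitely many signs, and all their paths lie in one compact set. A weak limit of their laws is carried by cascades starting from $y^0$. Under this law the values $y_p(t_p)=1\pm\eta$ are independent and equally likely.

Let $m$ be the largest integer with $\eta(\min g)k_m^{-1/3}\ge\delta$. The range of $\delta$ ensures $1\le m\le N$, and $t_m\le C\delta^2$.

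Condition on the forecast. For each $p\le m$, the two possible values of $u_p(t_p)$ are at least $2\delta$ apart. At most one of them gives an error smaller than $\delta$. Hence
$$
{\rm Prob}\big(T(\delta)>t_p\big)\le2^{-(m-p+1)}.
$$
Since $q<2$,
$$
\langle T(\delta)\rangle\le t_m+\sum_{p=2}^m t_{p-1}2^{-(m-p+1)}\le t_m\sum_{l\ge0}(q/2)^l\le5t_m .
$$
This is the first bound in (14). The second follows from Theorem 1. ∎

Inserting (14) into (1), we find $\lambda_{TM}(\delta)\ge c_r\delta^{-2}$ for every forecast and every $r>1$. For a dissipative forecast we also have $\langle T(r\delta)-T(\delta)\rangle\ge(cr^2-C)\delta^2$. So, for any fixed and sufficiently large $r$,
$$
\lambda_{TM}(\delta)\asymp\delta^{-2},\qquad k_N^{-1/3}\le\delta\le c/r. \tag{15}
$$
The constants depend neither on the closure nor on the resolution.

Part (b) describes the shells that the error front, located at $k\asymp t^{-3/2}$, has not yet reached. As $t/\tau_n\to0$, their relative error has the log-normal form
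$$
\exp\Big[-\frac{3+o(1)}{8\ln2}\,\ln^2\frac{\tau_n}{t}\Big].
$$

## V. CONCLUSIONS

For Kolmogorov cascades of the Sabra model, the longest time for which a small tolerance $\delta$ can be guaranteed is of order
$$
\max\big(\delta\,k_N^{-1/3},\ \delta^2\big).
$$
Once $\delta$ exceeds the velocity at the cutoff, neither finer resolution nor a better closure can gain more than a constant factor. This gives a sharp form to the resolution independence observed by Boffetta et al., and extends it from one eddy viscosity to all dissipative closures.

The forecast itself does depend on the closure. By Theorem 2, a weak modulation of two dissipation coefficients selects the whole future state within a neighbourhood of the Kolmogorov state, however remote the cutoff is.

The two sides of the result differ in scope. Theorem 1 holds for general complex states and includes viscosity. The lower bounds use real cascades near a Kolmogorov state, with an uncertain dissipation law. The average in (15) refers to the ensemble constructed here. We have not proved (15), or the equality $\lambda_{TM}\simeq\lambda_{TT}$, for the natural measure of the viscous attractor.

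## APPENDIX A: CONTINUATION TOWARD THE SMALL SCALES

Let $[\phi]_s$ denote the sum (9) without its term $l=0$. The weights $e_l$ in (9) satisfy $e_{l+m}=e_le_mq^{-2lm}$, while
$$
\binom{l+m}{l}\le(l+1)^m\le2^{lm}\le q^{2lm}.
$$
Leibniz's rule therefore gives $\|\phi\psi\|_s\le\|\phi\|_s\|\psi\|_s$. The same holds when the sums are truncated at any fixed order.

The functions of finite norm form a Banach algebra. Hence $\|1/\phi\|_s\le(1-\|\phi-1\|_s)^{-1}$ whenever $\|\phi-1\|_s<1$. Directly from (9), and since $q^3=4$,
$$
\|\phi\|_{s+1}\le\|\phi\|_s,\qquad[\phi]_{s+3}\le\tfrac14[\phi]_s,\qquad[\phi]_s=\Lambda\tau_s\|\dot\phi\|_{s+2}. \tag{A1}
$$
We now prove the Lemma, taking $\alpha\le1$.

*The given shells.* If all variables in $F_n$ lie within $X$ of $1$ in one of these norms, then $F_n$ has norm at most $4X+2X^2$. For $n<p$, (7) and (A1) give
$$
\|y_n-1\|_s\le\alpha+Cq^{n-s}\|F_n\|_{s+2}. \tag{A2}
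$$
Put $X_s=\max_{n\le p+1}\|y_n-1\|_s$. For $s\ge p+1$ it follows that
$$
X_s\le\alpha+C'q^{p-s}\big(X_{s+2}+X_{s+2}^2\big). \tag{A3}
$$
This also holds with the left side truncated at order $l+1$ and the right side at order $l$.

Choose $L\ge1$, independent of $p$, with $6C'q^{-L}\le1$. For $s\ge p+L$, induction on $l$ shows that every truncation of $X_s$ is at most $2\alpha$. Thus $X_s\le2\alpha$. At most $L$ further uses of (A3) give $X_{p+1}\le C\alpha$.

Now (A2) yields $\|y_n-1\|_{p-1}\le C\alpha$ for $n\le p-1$. All variables in $F_{p-2}$ then lie within $C\alpha$ of $1$ in the norm $\|\cdot\|_p$. One more use of (A2) gives $\|y_{p-2}-1\|_{p-2}\le C\alpha$.

If $p\le2$, compute the missing functions among $y_3,y_4$ from
$$
y_3=\frac{1-\dot y_1/\sigma_1}{y_2},\qquad y_4=\frac{\frac12+\frac12y_1y_3-\dot y_2/\sigma_2}{y_3}.
$$
By (A1), $\|y_n-1\|_n\le C\alpha$ for $n\le4$, and we may replace $p$ by $3$.

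In all cases we now have $p\ge3$ and
$$
\|y_n-1\|_n\le\beta:=C\alpha\qquad(p-2\le n\le p+1).
$$
Choose $\alpha_0$ so that $\beta\le1/60$.

*The higher shells.* Put $d_n=y_{n+2}-y_{n-1}$, which measures the departure from period three. For $n\ge3$, equation (7) is equivalent to
$$
y_{n+1}d_n=-\tfrac12y_{n-1}d_{n-1}-\dot y_n/\sigma_n. \tag{A4}
$$
Let $D_n=\|d_n\|_{n+2}$ and $A_n=[y_n]_n$. By (A1) and the choice of $\Lambda$, we have $\|\dot y_n/\sigma_n\|_{n+2}\le A_n/100$.

As long as $\|y_m-1\|_m\le1/10$ for $p-2\le m\le n+1$, equation (A4) defines $y_{n+2}$, and
$$
D_n\le\tfrac{11}{18}D_{n-1}+\tfrac1{90}A_n,\qquad A_{n+2}\le\tfrac14A_{n-1}+D_n, \tag{A5}
$$
$$
\|y_{n+2}-1\|_{n+2}\le\|y_{n-1}-1\|_{n-1}+D_n. \tag{A6}
$$
With $\theta=4/5$, we claim that
$$
D_n\le2\beta\theta^{n-p},\qquad A_n\le8\beta\theta^{n-p}\qquad(n\ge p-1).
$$
These bounds hold for $D_{p-1}$ and for $A_{p-1},A_p,A_{p+1}$. They are preserved by (A5), because
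$$
\tfrac{11}{18}\cdot\tfrac52+\tfrac8{90}<2,\qquad\tfrac52+2<8\theta^2.
$$
Summing (A6) along each residue class modulo three gives
$$
\|y_{n+2}-1\|_{n+2}\le\beta+\frac{2\beta}{1-\theta^3}<6\beta\le\tfrac1{10}.
$$
This closes the induction and proves the Lemma. ∎

## APPENDIX B: THE ERROR AHEAD OF THE FRONT

Write $\Phi(j)=q^{-j^2}/j!$, and note that $j=\lfloor\frac12\log_q(\tau_n/t)\rfloor$. A bounded shift of $j$ changes $\Phi(j)$ by a factor between $C^{-j-1}$ and $C^{j+1}$.

*Upper bound.* Rescale to $U=1$ and choose $m$ as in the proof of Theorem 1. In the range of Theorem 3(b), we have $m\ge n$ and $\tau_m\asymp t$. Set
$$
W_l(s)=\max_{l'\le l}k_{l'}^{1/3}|u_{l'}(s)-v_{l'}(s)|.
$$
By (6), $W_{m+2}\le8$ on $[0,t]$. Subtracting the equations for $u$ and $v$ gives
$$
W_l(s)\le\frac C{\tau_l}\int_0^sW_{l+2}\,ds'\qquad(l\le m).
$$
Iterate this $j'=\lfloor(m-n)/2\rfloor+1$ times. Since $t/\tau_n\le Cq^{-2j'}$,
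$$
W_n(t)\le8\,\frac{(Ct/\tau_n)^{j'}q^{j'(j'-1)}}{j'!}\le C_2^{\,j'}\Phi(j')
$$
for a constant $C_2$. As $j'=j+O(1)$, this is the upper bound in (13).

*Lower bound.* Fix $\mu>0$ with $4\mu\max g^2\le0.08$. Let $h_2\le h_0$ be a small constant, chosen below. For $t\le h_2\tau_n$ we can write $t=h\tau_m$, where $h\in(h_2/q^2,h_2]$, $m\ge n$, and $m-n$ is even.

Apply Theorem 2 twice with this $h$ and a fixed small $\eta\le0.01$. Use the same data except for $b_m=1\pm\eta$, and take limits along a common subsequence. The difference $w$ of the two solutions vanishes up to time $t_{m+1}$. On $J_{m+1}$, which ends at time $t$, (11) gives
$$
w_m=2\eta\chi_{m+1},\qquad w_{m+1}=0.
$$
On this interval the first $m+1$ shells of both solutions lie within $0.02$ of $1$.

Let $V_l(s)$ be the maximum of $|w_1|,\dots,|w_l|$ up to time $s$, with $V_0=0$. For $l<m$,
$$
\dot w_l=\sigma_l(-y_{l+1}w_{l+2}+R_l),\qquad|R_l|\le4V_{l+1}. \tag{B1}
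$$
For $l=m,m-2,\dots,n$, put $P_l=(-1)^{(m-l)/2}w_l$. We show by downward induction that, on $J_{m+1}$,
$$
P_l\text{ is nonnegative and nondecreasing},\qquad V_{l-1}\le\mu g_l^2P_l. \tag{B2}
$$

For $l=m$ the first property is clear. Since $w_{m+1}=0$, integration of (B1) gives $V_{m-1}\le Ch(P_m+V_{m-1})$. This yields the second property if $h_2$ is small.

Assume (B2) for $l+2$. Then $|R_l|\le0.08P_{l+2}$, so
$$
\dot P_l\ge0.9\,\sigma_lP_{l+2}. \tag{B3}
$$
This gives the first property for $l$. Integrating (B1) for the shells below $l$, we obtain
$$
V_{l-1}\le1.02\,\mu g_{l+2}^2\sigma_{l-1}\int P_{l+2}\,ds+ChV_l .
$$
Periodicity of $g$ gives $g_{l+2}^2\sigma_{l-1}/\sigma_l=g_l^2/q$. Using (B3) and $1.02/(0.9q)<3/4$, we find
$$
V_{l-1}\le\tfrac34\mu g_l^2P_l+Ch(P_l+V_{l-1}).
$$
For $h_2$ small, independently of $l$ and $m$, this proves (B2).

Finally, $P_m=2\eta$ on the last third of $J_{m+1}$, whose length is comparable to $\tau_m$. Integrating (B3) $j''=(m-n)/2$ times gives
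$$
|w_n(t)|\ge2\eta\,\frac{(0.3\,|J_{m+1}|)^{j''}}{j''!}\prod_{l=0}^{j''-1}\sigma_{n+2l}\ \ge\ C^{-j''-1}\Phi(j'').
$$
Here $j''=j+O(1)$. The two cascades have the same initial state, so any forecast misses one of them by at least half of their difference. This is the lower bound in (13). ∎
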